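\documentclass[a4paper,oneside,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rose}{\mathcal{R}}

\title{Limit trees and direct products of free groups in $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Bridson--Wade fixed-point theorem for direct products of $2N-4$ nonabelian free groups in $\Out(F_N)$, and of the resulting classification in $\Aut(F_N)$ and $\Out(F_N)$. The proof lets each factor act on the limit trees of the others. It recovers, rather than assumes, the theorem of Horbez and Wade from which the original argument starts.
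\end{abstract}

\section{Introduction}

Commuting mapping classes respect one another's geometry: each preserves the reducing curves and the laminations of the others. Analogues of this principle for automorphisms of free groups are harder to come by, but they have strong consequences. The description of the abelian subgroups of $\Out(F_N)$ by Feighn and Handel \cite{FeH} led to the commensurator rigidity theorem of Farb and Handel \cite{FH}, and direct products of nonabelian free groups play a similar part in more recent rigidity theorems \cite{HW,HHW,BW2}.

Horbez and Wade \cite[Theorem~6.1]{HW} proved that for $N\ge3$ such a product in $\Out(F_N)$ has at most $2N-4$ factors, and that it virtually fixes a free splitting when this bound is attained. Building on their theorem, Bridson and Wade \cite{BW} determined all of the extremal products. The aim of this article is to reach both results by a much shorter route.

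The model example is as follows. Take a basis $\{a_1,a_2,x_1,\dots,x_{N-2}\}$ of $F_N$ and put $A=\langle a_1,a_2\rangle$. Let $L_j$ be the group of automorphisms that send $x_j$ to $ax_j$, for some $a\in A$, and fix the rest of the basis. Define $R_j$ in the same way using $x_ja$. These $2N-4$ free groups generate their direct product, which embeds in $\Out(F_N)$. It preserves the splitting of $F_N$ with one vertex group $A$, trivial edge groups, and stable letters $x_j$. Following \cite{BW}, we call a free splitting with one orbit of vertices a \emph{collapsed rose}, and we call its orbits of edges \emph{petals}. As there, it is regarded as a simplicial tree, so no choice of edge lengths is involved. The main theorem of \cite{BW} is the following.

\begin{thmA}\label{t:A}
For $N\ge3$, every direct product of $2N-4$ nonabelian free groups in $\Out(F_N)$ fixes exactly one collapsed rose with $N-2$ petals in the boundary of Outer space.
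\end{thmA}

The factors may have infinite rank. Our proof also leads quickly to the two structure theorems that accompany this one in \cite{BW}.

\begin{thmA}\label{t:B}
For $N\ge3$, let $D$ be a direct product of $2N-3$ nonabelian free groups in $\Aut(F_N)$. Exactly one collapsed rose with $N-2$ petals is fixed by the image of $D$ in $\Out(F_N)$, and exactly one point of its Bass--Serre tree is fixed by $D$.
\end{thmA}

Write $I(A)$ for the group of conjugations of $F_N$ by elements of $A$, and $\tau$ for the automorphism that sends $a_1$ to $a_1a_2$ and fixes the rest of the basis. A superscript $\tau$ denotes the subgroup of elements commuting with $\tau$.

\begin{thmA}\label{t:C}
For $N\ge3$, every direct product of $2N-3$ nonabelian free groups in $\Aut(F_N)$ is conjugate into one of
\begin{itemize}
\item $\prod_j (L_j\times R_j)\times I(A)$,
\item $\prod_j (L_j^\tau\times R_j^\tau)\times I(A)^\tau\times\langle\tau\rangle$,
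\item $\langle L_1,\tau\rangle\times R_1^\tau\times\prod_{j\ge2}(L_j^\tau\times R_j^\tau)\times I(A)^\tau$,
\item $\prod_j (L_j^\tau\times R_j^\tau)\times\langle I(A),\tau\rangle$.
\end{itemize}
Every direct product of $2N-4$ nonabelian free groups in $\Out(F_N)$ is conjugate into the image of one of the first three.
\end{thmA}

\subsection*{Techniques and proofs}

The theorem of Horbez and Wade rests on the hyperbolicity of relative free factor graphs, the description of their boundaries, a classification of subgroups with bounded orbits, and a study of stabilizers of arational trees. To pass from it to Theorem~\ref{t:A}, Bridson and Wade use an aperiodicity theorem of Handel and Mosher, a theorem of Guirardel and Horbez on invariant deformation spaces, and a detailed analysis of subgroups of $F_2^k\rtimes\Aut(F_2)$. We need none of this. Beyond the basic theory of actions on trees, we quote only the four general facts about $\R$-trees listed in Section~\ref{s:trees} and the description of fixed subgroups in $F_2$.

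The key observation is a dichotomy for the trees on which a single factor accumulates in the boundary of Outer space. The other factors act on each such tree by homeomorphisms. If none of the trees has dense orbits, then the whole product virtually fixes a free or cyclic splitting. If one of them has dense orbits, then suitable subgroups of the other factors fix an arc in it, and hence fix a nonabelian subgroup of $F_N$. A count of ranks shows that the second alternative can hold for at most $N-1$ factors (Section~\ref{s:limit}). This produces an invariant free splitting (Section~\ref{s:split}).

The second simplification is to replace the factors by nonabelian subgroups whenever it is convenient. With this freedom, a short induction moves the factors into the groups $L_j$ and $R_j$. Nothing is lost, because each petal is determined by any nonabelian subgroup of \emph{either} $L_j$ or $R_j$, and every original factor centralizes such a subgroup (Section~\ref{s:AB}). Theorem~\ref{t:C} is then a brief calculation (Section~\ref{s:C}).

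Several of the ideas are borrowed. The action of a centralizer on a limit tree is due to Paulin \cite{Pau}. Using a stationary measure to find a finite orbit follows Kaimanovich--Masur \cite{KM} and, in Outer space, Horbez \cite{Hor}. Lemma~\ref{l:dense} is an elementary relative of the arguments of Guirardel and Levitt presented in \cite[Section~5]{HW}; see also \cite{KL}. The count of factors in the stabilizer of a one-edge splitting comes from \cite{HW}. The use of the Collins--Turner theorem and the division into cases in Section~\ref{s:C} come from \cite[Section~3]{BW}. All of these steps are proved below.

\section{Products, trees, and automorphisms of $F_2$}

\subsection{Thinning a direct product}

By a \emph{product} we shall mean a direct product $D=D_1\times\dots\times D_k$ of nonabelian free groups. To \emph{thin} $D$ is to replace each $D_i$ by a finitely generated nonabelian subgroup. A product can be thinned into any of its subgroups of finite index, and into its commutator subgroup.

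\begin{lemma}\label{l:thin}
\begin{enumerate}
\item Given a homomorphism defined on a product, one can thin so that each factor is either killed or embedded. The product of the embedded factors is embedded.
\item If a nonabelian free group maps to $G_1\times\dots\times G_n$ with abelian kernel, then its map to some $G_i$ is injective.
\item If $B$ is free, a product in $B\times B$ has at most two factors. If it has two, then one lies in $B\times1$ and the other in $1\times B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Nontrivial normal subgroups of a nonabelian free group are nonabelian, and any two intersect nontrivially. A nontrivial normal subgroup of a direct product of centreless groups intersects some factor nontrivially. This gives (1) and (2). In (3), each factor is embedded by one of the two projections. That projection kills all other factors, as nonabelian subgroups of $B$ have trivial centralizer.
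\end{proof}

\subsection{Splittings and very small trees}\label{s:trees}

Let $V$ be a free group of finite rank at least $2$. We write $\ad_g(h)=ghg^{-1}$, and $\tilde G$ for the preimage in $\Aut(V)$ of $G<\Out(V)$. We say that $G$ \emph{pins} a subgroup $K<V$ if it fixes the conjugacy class of every element of $K$.

A minimal action of $V$ on an $\R$-tree $T$, other than a point, with cyclic or trivial arc stabilizers is irreducible. It is therefore determined by its translation length function $\ell_T$ \cite{CM}, and every direction (component of the complement of a point) contains an axis. The distance between the axes of hyperbolic elements $g$ and $h$ is
\begin{equation}\label{e:delta}
\delta(g,h)=\tfrac12\max\{0,\ \ell_T(gh)-\ell_T(g)-\ell_T(h)\}.
\end{equation}
If arc stabilizers are trivial, a nontrivial subgroup consisting of elliptic elements fixes exactly one point.

A \emph{splitting} is a minimal action without inversions on a simplicial tree other than a point; we give the edges length one. It is \emph{free} if the edge stabilizers are trivial. For $\psi\in\Aut(V)$, a map $f$ is \emph{$\psi$-equivariant} if $f(gy)=\psi(g)f(y)$. The outer class of $\psi$ fixes an irreducible splitting $S$ if and only if $S$ has a $\psi$-equivariant automorphism. This automorphism is unique, so $G$ fixes $S$ if and only if the action of $V$ extends to $\tilde G$.

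We shall use the following facts about the closure $\overline{CV}$ of the Outer space of $V$ in the space of projective length functions.

\begin{enumerate}
\item[(T1)] \cite{CM,CL} The space $\overline{CV}$ is compact and metrizable. Its points are minimal trees whose arc stabilizers are trivial or maximal cyclic. In a tree with dense orbits they are trivial \cite[Lemma~4.2]{LL}.
\item[(T2)] \cite{Lev} If $T\in\overline{CV}$ does not have dense orbits, the complement of the closure of its set of branch points is a non-empty union of open arcs, lying in finitely many orbits. Collapsing the components of that closure gives a splitting $S(T)$ with these arcs as its edges.
\item[(T3)] \cite[Theorem~III.2]{GL} Let $V$ act minimally with trivial arc stabilizers on an $\R$-tree other than a point. Write $V_y$ for the stabilizer of $y$ and $n_y$ for the number of $V_y$-orbits of directions at $y$. Summing over orbits of branch points,
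\[\sum(2\rk V_y+n_y-2)\le 2\rk V-2.\]
Hence there are finitely many orbits of directions at branch points, and the sum of $\rk V_y-1$ over the orbits with $V_y$ nonabelian is strictly less than $\rk V-1$.
\item[(T4)] \cite[Corollary~5.4]{Gui} A \emph{length measure} is a family of finite Borel measures on the compact arcs of a tree, compatible with restriction. If $T\in\overline{CV}$ has dense orbits, then up to scale it carries only finitely many ergodic non-atomic invariant length measures, and every non-atomic invariant length measure is a sum of multiples of these.
\end{enumerate}

\subsection{Nielsen automorphisms of $F_2$}

Regard $\tau$ as an automorphism of $A=\langle a_1,a_2\rangle$. Its conjugates in $\Aut(A)$ are the \emph{Nielsen automorphisms}. By \cite{BH} and \cite[Theorem~A]{CT}, an automorphism of $A$ with nonabelian fixed subgroup is a power of a Nielsen automorphism. All nontrivial powers of $\tau$ have the same fixed subgroup, $\langle a_2,a_1a_2a_1^{-1}\rangle$. Recall also that $\Out(A)=\GL_2(\Z)$ is virtually free, so it contains no product with two factors.

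\begin{lemma}\label{l:F2}
\begin{enumerate}
\item The pointwise stabilizer in $\Aut(A)$ of a nonabelian subgroup of $A$ is trivial or is generated by a Nielsen automorphism. It embeds in $\Out(A)$.
\item Let $\tau'$ be a Nielsen automorphism. If nontrivial powers of $\tau$ and $\tau'$ commute in $\Out(A)$, then an inner automorphism conjugates $\langle\tau'\rangle$ to $\langle\tau\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stabilizer meets $\Inn(A)$ trivially, so it embeds in $\GL_2(\Z)$ as a group of unipotent matrices. If it is nontrivial then, after conjugating, it contains a nontrivial power of $\tau$, hence $\tau$ itself. But $\langle[\tau]\rangle$ is a maximal unipotent subgroup of $\GL_2(\Z)$.

(2) Write $\tau'=\theta\tau\theta^{-1}$. Commuting nontrivial unipotents have the same fixed line, so $[\theta]$ preserves the fixed line of $[\tau]$. The stabilizer of this line is generated by the classes of $\tau$ and of the automorphisms sending $(a_1,a_2)$ to $(a_1,a_2^{-1})$ and to $(a_1^{-1},a_1a_2^{-1}a_1^{-1})$. All three normalize $\langle\tau\rangle$.
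\end{proof}

\section{Centralizers and limit trees}\label{s:limit}

Fix a Cayley tree $X$ of $V$ and let $G<\Out(V)$ be infinite. A \emph{limit tree} of $G$ is a tree $T\in\overline{CV}$ such that
\[\ell_T(g)=\lim_{n\to\infty}\ell_X(\Phi_n(g))/t_n\qquad\text{for all }g\in V,\]
for some distinct $\Phi_n\in G$ and some $t_n>0$. By (T1), the limit trees form a non-empty compact $G$-invariant set. Only finitely many outer automorphisms satisfy a given bound on $\ell_X(\Phi(g))$ for all words $g$ of length at most two, so $t_n\to\infty$. Consequently, \emph{every conjugacy class fixed by $G$ is elliptic in every limit tree of $G$.}

\subsection{The action of the centralizer}

Let $C$ denote the centralizer of $G$ in $\Out(V)$.

\begin{lemma}[cf.\ Paulin \cite{Pau}]\label{l:paulin}
Every limit tree $T$ of $G$ has a $\psi$-equivariant self-homeomorphism $f_\psi$, for each $\psi\in\tilde C$.
\end{lemma}

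\begin{proof}
Pick $a,b\in V$ with disjoint axes in $T$. By \eqref{e:delta}, for large $n$ we can choose $\phi_n\in\Phi_n$ so that the axes of $\phi_n(a)$ and $\phi_n(b)$ in $X$ are disjoint and the vertex $1$ lies on the arc joining them. Then every subtree meeting both axes contains $1$. For a fixed $g\neq1$, equation \eqref{e:delta} shows that an $O(t_n)$-neighbourhood of the axis of $\phi_n(g)$ meets both, so $d(1,\phi_n(g))=O(t_n)$. Thus $V$ acts, through the $\phi_n$, on an ultralimit $X_\omega$ of the pointed spaces $(V,d/t_n,1)$. This is an $\R$-tree with length function $\ell_T$, so its minimal subtree is $T$.

As $\psi\in\tilde C$, we have $\phi_n\psi=\ad_{w_n}\psi\phi_n$ for some $w_n\in V$. The bijections $f_n(y)=w_n\psi(y)$ of $V$ are uniformly bi-Lipschitz and satisfy
\[f_n(\phi_n(g)y)=\phi_n(\psi(g))f_n(y).\]
It follows that $\phi_n(a)$ and $\phi_n(b)$ move $f_n(1)$ by $O(t_n)$. A ball of radius $O(t_n)$ about $f_n(1)$ therefore meets both axes, and so contains $1$. Hence the $f_n$ induce a $\psi$-equivariant homeomorphism of $X_\omega$. It permutes the $V$-invariant subtrees, so it preserves $T$.
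\end{proof}

\subsection{Trees without dense orbits}

\begin{lemma}\label{l:simplicial}
Suppose that $G$ is finitely generated and has no limit tree with dense orbits. Then $V$ has a one-edge splitting $S$, over a trivial or maximal cyclic subgroup, that is fixed by finite-index subgroups of both $G$ and $C$. Every conjugacy class fixed by $G$ is elliptic in $S$.
\end{lemma}

\begin{proof}
For each limit tree $T$, the splitting $S(T)$ of (T2) is defined by the topology of $T$, so $C$ fixes it by Lemma~\ref{l:paulin}. The map $T\mapsto S(T)$ is $G$-equivariant, and it takes values in the countable set of splittings over trivial or maximal cyclic subgroups. We check below that it is Borel.

Let $\Sigma$ be a finite generating set of $G$. By the Markov--Kakutani theorem, the compact set of limit trees carries a probability measure $\nu$ with $\nu=|\Sigma|^{-1}\sum_{s\in\Sigma}s_*\nu$. Push $\nu$ forward to the set of splittings. The atoms of greatest mass form a non-empty finite set, and the averaging identity shows that this set is $G$-invariant. So some $S(T)$ is fixed by a finite-index subgroup of $G$. Collapsing all but one of its orbits of edges gives $S$.

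For measurability, it suffices to show that $\ell_{S(T)}(g)\ge m$ is a Borel condition for each $g\in V$ and $m\ge1$. Scale each tree so that the translation lengths of the words of length at most two sum to $1$. The condition requires $g$ to be hyperbolic in $T$. The branch points on its axis are then the projections $p_h$ of the axes of the hyperbolic elements $h$ with $\delta(g,h)>0$, and
\[d(p_h,p_{h'})=\max\{0,\ \delta(h,h')-\delta(g,h)-\delta(g,h')\}.\]
Now $\ell_{S(T)}(g)\ge m$ if and only if there are a rational $\varepsilon>0$ and points $p_{h_0},\dots,p_{h_m}$, in this order along the axis and with $h_m=gh_0g^{-1}$, such that no two consecutive ones are joined by an $\varepsilon$-chain of points $p_h$. This is a countable combination of inequalities between continuous functions of $\ell_T$.
\end{proof}

\subsection{Trees with dense orbits}

\begin{lemma}\label{l:dense}
Let $T$ be a limit tree of $G$ with dense orbits. There is a finite-index subgroup $C_0<C$ such that every finitely generated $H<[C_0,C_0]$ pins a nonabelian subgroup of $V$ that is not elliptic in $T$.
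\end{lemma}

\begin{proof}
Arc stabilizers in $T$ are trivial, and branch points are dense in every arc. A $V$-equivariant homeomorphism of $T$ preserves each axis, so it fixes each branch point and is the identity. The maps $f_\psi$ are therefore unique, and they define an action of $\tilde C$ extending that of $V$.

By (T3) and (T4), a finite-index subgroup $C_0<C$ preserves each $V$-orbit of directions at branch points and multiplies each ergodic non-atomic length measure by a scalar. Then $[C_0,C_0]$ preserves each of these measures, hence Lebesgue measure. So $\tilde H$ acts by isometries. Choose a direction at a branch point, and represent finitely many generators of $H$ by automorphisms $\psi_i$ that fix it. Being isometries, they all fix pointwise some nondegenerate arc $I$. Let $K$ be the subgroup of $V$ fixed by all of the $\psi_i$; it is pinned by $H$.

If $y$ and $gy$ both lie in $I$, then $gy=f_{\psi_i}(gy)=\psi_i(g)y$. As arc stabilizers are trivial, $K$ contains every $g$ for which $gI\cap I$ is a nondegenerate arc. Orient $I$. Any open subarc contains infinitely many branch points, so it contains two, $y\ne z$, such that some $g\in V$ carries the forward direction at $y$ to the forward direction at $z$. This $g$ lies in $K$ and is hyperbolic, with $\ell_T(g)=d(y,z)$. Thus $K$ has arbitrarily small positive translation lengths, and it is neither elliptic nor cyclic.
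\end{proof}

The second assertion of the next lemma is needed only for $N=3$.

\begin{lemma}\label{l:count}
Let $D_1\times\dots\times D_m<\Out(V)$ be a product. Suppose that every finitely generated nonabelian subgroup of each $D_i$ has a limit tree with dense orbits. Then $m\le\rk V-1$.

If $m=\rk V-1\le2$, then there is a subgroup $P<V$ of rank two whose stabilizer in $\tilde D_m$ has non-solvable image in $\Out(P)$.
\end{lemma}

\begin{proof}
For $i=1,\dots,m$ in turn, choose a limit tree $T_i$ of $D_i$ with dense orbits, and use Lemma~\ref{l:dense} to thin $D_{i+1}\times\dots\times D_m$ so that it pins a nonabelian subgroup $K_i$ that is not elliptic in $T_i$. (Take $K_m=V$.) Then $K_i$ fixes a point of $T_{i+1}\times\dots\times T_m$.

Let $\chi_i$ be the sum of $\rk V_y-1$ over the orbits of points $y\in T_i\times\dots\times T_m$ with nonabelian stabilizer $V_y$. The empty product is a point, so $\chi_{m+1}=\rk V-1$. Consider a stabilizer $V_y$ that contributes to $\chi_{i+1}$. If it is elliptic in $T_i$, it makes the same contribution to $\chi_i$. If not, it is replaced by its nonabelian point stabilizers in $T_i$. The points concerned lie in its minimal subtree, so the contribution drops, by (T3). The second case occurs for the stabilizer containing $K_i$. Hence $\chi_i<\chi_{i+1}$, and
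\begin{equation}\label{e:chi}
m+\chi_1\le\rk V-1.
\end{equation}

For the second assertion, take $P=V$ if $m=1$. Suppose $m=2$ and $\rk V=3$. Before choosing $T_1$, apply Lemma~\ref{l:dense} to a limit tree of $D_2$ and thin $D_1$ so that it pins a nonabelian subgroup. Then $T_1$ has a nonabelian point stabilizer $P$, which is its own normalizer. By (T3), $P$ has rank two and is unique up to conjugacy. Lemma~\ref{l:paulin} shows that $D_2$ preserves its conjugacy class, so there is a homomorphism $D_2\to\Out(P)$. If the image were solvable, we could thin $D_2$ into the kernel before choosing $T_2$. Then $P$ would fix a point of $T_1\times T_2$, giving $\chi_1\ge1$ and contradicting \eqref{e:chi}.
\end{proof}

\section{Fixed splittings of products with many factors}\label{s:split}

The following proposition takes the place of \cite[Theorem~6.1]{HW}.

\begin{proposition}\label{p:split}
Let $N\ge3$ and let $D<\Out(F_N)$ be a product with $k\ge2N-4$ factors. Then some thinning of $D$ fixes a one-edge free splitting.
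\end{proposition}

\begin{proof}
Suppose not. If $N=3$, we first arrange that $D_k$ acts trivially on $H_1(F_3;\Z)$. A matrix in $\GL_3(\Z)$ with non-solvable centralizer is diagonalizable over $\mathbb{C}$ with a repeated eigenvalue. That eigenvalue is rational, so the matrix has order at most two. Hence the factors cannot all embed in $\GL_3(\Z)$, and we may relabel and thin so that $D_k$ is killed.

\medskip\noindent\emph{A maximal cyclic splitting.}
Consider the splittings of $F_N$ with infinite cyclic edge groups $V_e$ and nonabelian vertex groups $V_v$, together with the action on a point. By Euler characteristic,
\begin{equation}\label{e:euler}
\sum_v(\rk V_v-1)=N-1,
\end{equation}
where $v$ runs over the orbits of vertices. The quotient graph thus has at most $N-1$ vertices. Its first Betti number is at most $N$, so its number of edges is bounded. Among those trees that are fixed by some thinning of $D$, choose $Y$ with the most orbits of edges, and replace $D$ by that thinning. Thin further so that $D$ acts trivially on $Y/F_N$ and each edge stabilizer $\tilde D_e$ centralizes $V_e$. We obtain homomorphisms $D\to\Out(V_v)$ whose images pin the incident edge groups.

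The kernel of $D\to\prod_v\Out(V_v)$ is abelian (cf.\ \cite{Lev2}). Indeed, a representative of an element of the kernel acts on each vertex stabilizer $V_v$ as conjugation by a unique $g_v\in F_N$. Recording $g_v^{-1}g_w$ for each edge $vw$ of $Y$ embeds the kernel in the direct product of the centralizers of the edge groups, and these are cyclic. By Lemma~\ref{l:thin}(2), we can assign to each $D_i$ an orbit of vertices $v$ such that $D_i$ embeds in $\Out(V_v)$.

\medskip\noindent\emph{Limit trees at the vertices.}
We claim that every finitely generated nonabelian $G<D_i$, viewed in this $\Out(V_v)$, has a limit tree with dense orbits. Otherwise Lemma~\ref{l:simplicial} gives a one-edge splitting $S$ of $V_v$ in which the incident edge groups are elliptic. The other factors centralize $G$, so after thinning $\tilde D_v$ acts on $S$ without inversions. Let $e$ be an edge of $Y$ at $v$. The edge groups of $S$ are trivial or maximal cyclic, hence malnormal in $V_v$, so the fixed set of $V_e$ in $S$ is a vertex or a single edge. Since $\tilde D_e$ preserves this set, it fixes a vertex of $S$.

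We may therefore replace $v$ and its translates by copies of $S$, attaching the old edges at vertices, equivariantly for $\tilde D$. If $S$ is free, collapsing the old edges gives a one-edge free splitting fixed by $D$, contrary to assumption. If $S$ is cyclic, its vertex groups are nonabelian: in an amalgam they properly contain a maximal cyclic subgroup, and in an HNN extension they have the same rank as $V_v$. The new tree then contradicts the choice of $Y$. This proves the claim.

\medskip\noindent\emph{Counting the factors.}
By Lemma~\ref{l:count}, at most $\rk V_v-1$ factors are assigned to $v$. So \eqref{e:euler} gives $2N-4\le k\le N-1$, which is a contradiction if $N\ge4$.

If $N=3$, equality holds at every vertex. Lemma~\ref{l:count} then provides a subgroup $P<F_3$ of rank two whose stabilizer in $\tilde D_k$ has non-solvable image in $\Out(P)=\GL_2(\Z)$. Let $\gamma_j$ be the last term of the lower central series of $F_3$ that contains $P$. As $\tilde D_k$ acts trivially on homology, it acts trivially on the free abelian group $\gamma_j/\gamma_{j+1}$. The stabilizer of $P$ thus preserves a nonzero homomorphism $P\to\Z$. Its image in $\GL_2(\Z)$ is therefore triangular in a suitable basis, a contradiction.
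\end{proof}

\section{Transvections and the proofs of Theorems A and B}\label{s:AB}

\subsection{Roses with one petal}

Let $N\ge3$. A decomposition $F_N=B*\langle x\rangle$ defines a collapsed rose $S_B$ with one petal. The subgroup $B$ determines $x$ up to replacement by $px^{\pm1}q$ with $p,q\in B$, and the conjugates of $B$ are the maximal subgroups consisting of elliptic elements. So a rose with one petal is determined by its set of elliptic elements.

For $u\in B$, let $\lambda_u$ and $\rho_u$ be the automorphisms that fix $B$ pointwise and send $x$ to $ux$ and $xu$ respectively. The stabilizer of $S_B$ has a subgroup of index two represented by the automorphisms $\psi$ with $\psi(B)=B$ and $\psi(x)=pxq$, where $p,q\in B$. This subgroup maps to $\Out(B)$ with kernel $\lambda(B)\times\rho(B)\cong B\times B$, and
\begin{equation}\label{e:conj}
\psi\lambda_u\psi^{-1}=\lambda_{p^{-1}\psi(u)p},\qquad \psi\rho_u\psi^{-1}=\rho_{q\psi(u)q^{-1}}.
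\end{equation}

\begin{lemma}\label{l:detect}
If $U<B$ is nonabelian, the conjugacy classes fixed by $\lambda(U)$ are exactly those that are elliptic in $S_B$. Hence the centralizer of $\lambda(U)$ in $\Out(F_N)$ fixes $S_B$. The same holds for $\rho(U)$.
\end{lemma}

\begin{proof}
Elliptic classes are clearly fixed. Any other class has a cyclically reduced form $x^{\epsilon_1}b_1\cdots x^{\epsilon_n}b_n$, with $n\ge1$, $\epsilon_i=\pm1$ and $b_i\in B$, which is unique up to cyclic permutation. Applying $\lambda_u$ gives another such form, in which $b_i$ has become
\[b_iu,\qquad u^{-1}b_i,\qquad u^{-1}b_iu\qquad\text{or}\qquad b_i\]
according as $(\epsilon_i,\epsilon_{i+1})$ is $(+,+)$, $(-,-)$, $(-,+)$ or $(+,-)$. One of the first three cases must occur, and $b_i\ne1$ in the third. So infinitely many cyclic words arise as $u$ ranges over $U$. Inverting $x$ gives the statement for $\rho(U)$.
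\end{proof}

\subsection{Standard products}

Given a basis $\{a_1,a_2,x_1,\dots,x_{N-2}\}$, let $\rose$ be the collapsed rose described in the introduction, and let $S_j$ be obtained from it by collapsing every petal except that of $x_j$. The $S_j$ are distinct, and $\ell_\rose=\sum_j\ell_{S_j}$. Let $M<\Aut(F_N)$ consist of the automorphisms $\phi$ such that
\[\phi(A)=A\quad\text{and}\quad\phi(x_j)=p_jx_jq_j\quad\text{with }p_j,q_j\in A.\]
This group acts on $\rose$, fixing the vertex with stabilizer $A$. We call a product in $\Out(F_N)$ \emph{standard} for this basis if it has $2N-4$ factors, one in each of the groups $L_j$ and $R_j$.

\begin{corollary}\label{c:standard}
Let $D$ be a standard product.
\begin{enumerate}
\item Every subgroup pinned by $D$ is conjugate into $A$.
\item If $\Phi\in\Out(F_N)$ centralizes all but at most one of the factors of $D$, then $\Phi$ has a representative in $M$.
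\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{l:detect}, a class fixed by $D$ is elliptic in every $S_j$, hence in $\rose$. This gives (1). In (2), $\Phi$ centralizes a nonabelian subgroup of $L_j$ or of $R_j$, for each $j$. So it fixes each $S_j$, and hence $\rose$. A representative that fixes the vertex with stabilizer $A$ preserves $A$ and sends $x_j$ into $Ax_j^{\pm1}A$. The exponent is $+1$, as otherwise conjugation by $\Phi$ would exchange $L_j$ and $R_j$.
\end{proof}

\begin{proposition}\label{p:standard}
Let $N\ge3$ and let $D<\Out(F_N)$ be a product with $k\ge2N-4$ factors. Then $k=2N-4$, and some thinning of $D$ is standard for some basis. If $D$ fixes a given rose $S_B$ with one petal, the basis can be chosen so that $S_{N-2}=S_B$.
\end{proposition}

\begin{proof}
We use induction on $N$. For $2\le n<N$, a product in $\Aut(F_n)$ has at most $2n-3$ factors. When $n\ge3$ this follows from the inductive hypothesis, since at most one factor meets $\Inn(F_n)$ nontrivially. When $n=2$, one of any two factors would meet $\Inn(F_2)$ in a nonabelian subgroup, and the other would be cyclic by Lemma~\ref{l:F2}(1).

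If no $S_B$ is given, use Proposition~\ref{p:split} to thin $D$ so that it fixes a one-edge free splitting. The stabilizer of a separating splitting $B*B'$ is virtually $\Aut(B)\times\Aut(B')$. If $B$ and $B'$ were both nonabelian, Lemma~\ref{l:thin}(2) would give $k\le2N-6$. So in all cases $D$ preserves the conjugacy class of a free factor $B$ of rank $N-1$, and fixes $S_B$. Write $F_N=B*\langle x\rangle$. Thin $D$ so that it lies in the subgroup of index two described above, and so that $D\to\Out(B)$ kills or embeds each factor.

Suppose $N=3$. At most one factor is embedded, so some factor lies in $B\times B$, where it has a nonabelian projection $U$. By \eqref{e:conj}, each element of any other factor induces an outer automorphism of $B$ with a representative fixing $U$ pointwise. By Lemma~\ref{l:F2}(1), these other factors have cyclic image, so they too are killed. Lemma~\ref{l:thin}(3) now shows that $D$ is standard, with $A=B$.

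Suppose $N\ge4$. At most two factors are killed, by Lemma~\ref{l:thin}(3), and at most $2N-6$ are embedded, by induction. So $k=2N-4$ and
\[D=\lambda(U)\times\rho(U')\times E,\]
where $U,U'<B$ are nonabelian and $E$ embeds in $\Out(B)$. Thin $E$ so that its image is standard for a basis $\{a_1,a_2,x_1,\dots,x_{N-3}\}$ of $B$. By \eqref{e:conj} this image pins $U$ and $U'$, so each is conjugate into $A$ by Corollary~\ref{c:standard}(1). Replacing $x$ by $bxb'$, with $b,b'\in B$, replaces $U$ by $bUb^{-1}$ and $U'$ by $b'^{-1}U'b'$. We may thus assume that $U,U'<A$.

Represent an element of $E$ by an automorphism $\psi$ whose restriction to $B$ lies in $\prod_{j\le N-3}(L_j\times R_j)$, and write $\psi(x)=pxq$. As $\psi$ fixes $A$ pointwise, \eqref{e:conj} shows that $p$ centralizes $U$ and $q$ centralizes $U'$. Hence $p=q=1$, and $D$ is standard for the basis obtained by adding $x_{N-2}=x$.
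\end{proof}

\subsection{The fixed rose}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Let $D$ be the given product. Choose a basis for which a thinning $D'$ is standard. Each factor of $D$ centralizes all but one of the factors of $D'$. By Corollary~\ref{c:standard}(2), $D$ lies in the image of $M$, so it fixes $\rose$.

Suppose that $D$ also fixes a collapsed rose $\rose'$ with $N-2$ petals, and let $S$ be a one-petal collapse of $\rose'$. Some thinning of $D'$ fixes $S$. By the last assertion of Proposition~\ref{p:standard} and Lemma~\ref{l:detect}, a further thinning has a factor whose fixed conjugacy classes are exactly those elliptic in $S$. This factor is a nonabelian subgroup of one of our original groups $L_j$ or $R_j$, so the same classes are exactly those elliptic in $S_j$. Thus $S=S_j$. The $N-2$ distinct one-petal collapses of $\rose'$ are therefore $S_1,\dots,S_{N-2}$, and $\ell_{\rose'}=\ell_\rose$.
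\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
By Proposition~\ref{p:standard}, $D$ does not embed in $\Out(F_N)$. So $D=D_0\times E$, where the factor $D_0$ meets $\Inn(F_N)$ in $\ad(U)$ for some nonabelian $U<F_N$. The group $E$ fixes $U$ pointwise and hence embeds in $\Out(F_N)$. Choose a basis for which a thinning of its image is standard. By Corollary~\ref{c:standard}(1), we may conjugate the basis so that $U<A$. By Corollary~\ref{c:standard}(2), applied to each factor, every $\phi\in D$ has the form $\ad_g\mu$ with $\mu\in M$. Since $\phi(U)=U$ and $A$ is malnormal, $g\in A$. Thus $D<M$, and $D$ acts on $\rose$ fixing a vertex. The fixed point is unique because $U$ fixes only one point. The rose is unique by Theorem~\ref{t:A} applied to $E$.
\end{proof}

\section{The algebraic description of the products}\label{s:C}

Let $Q_m<\Aut(A)^m$ be the group of $m$-tuples whose entries all have the same outer class. Write $\pi_i$ for its coordinate projections, $A_i$ for the copy of $\Inn(A)$ in the $i$th coordinate, and $\tau$ for $(\tau,\dots,\tau)$. By \eqref{e:conj}, the conjugation actions of $M$ on its normal subgroups $I(A)$, $L_j$ and $R_j$ give a homomorphism
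\[M\to Q_{2N-3},\qquad\phi\mapsto(\sigma,\ \ad_{p_1}^{-1}\sigma,\ \ad_{q_1}\sigma,\ \dots,\ \ad_{p_{N-2}}^{-1}\sigma,\ \ad_{q_{N-2}}\sigma),\quad\text{where }\sigma=\phi|_A.\]
It is visibly bijective, it takes $\tau$ to $\tau$, and it takes those normal subgroups to the $A_i$. Forgetting the first coordinate identifies the image $M/I(A)$ of $M$ in $\Out(F_N)$ with $Q_{2N-4}$.

\begin{lemma}\label{l:fibre}
Let $m\ge2$ and let $D=D_1\times\dots\times D_m<Q_m$ be a product with each $D_i\cap A_i$ nonabelian. Then $D$ is conjugate in $Q_m$ into
\[\prod_iA_i,\qquad\text{or}\qquad\prod_iA_i^\tau\times\langle\tau\rangle,\qquad\text{or}\qquad\langle A_l,\tau\rangle\times\prod_{i\ne l}A_i^\tau\quad\text{for some }l.\]
\end{lemma}

\begin{proof}
Let $Z_i$ be the centralizer of $\pi_i(D_i\cap A_i)$ in $\Aut(A)$. It contains $\pi_i(D_l)$ for all $l\neq i$, and it is described by Lemma~\ref{l:F2}(1). Let $J$ be the set of $l$ for which the image $\bar D_l<\Out(A)$ is nontrivial. Since each $Z_i$ embeds in $\Out(A)$, we have $D_l<A_l$ for $l\notin J$. If $J$ is empty, we are in the first case.

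Otherwise, let $J'$ be the set of $i$ for which $J\smallsetminus\{i\}$ is non-empty. For $i\in J'$, the group $Z_i$ is generated by a Nielsen automorphism, and its image in $\Out(A)$ contains $\bar D_l$ for every $l\in J\smallsetminus\{i\}$. The groups $\bar D_l$ with $l\in J$ are thus infinite cyclic, and they commute. By Lemma~\ref{l:F2}(2), we can conjugate in $Q_m$ so that $Z_i=\langle\tau\rangle$ for all $i\in J'$. Then $D_l<\langle A_l,\tau\rangle$ for every $l$. For $i\in J'$, the group $\pi_i(D_i)$ commutes with a nontrivial power of $\tau$, so $D_i<A_i^\tau\times\langle\tau\rangle$.

If $|J|\ge2$, then $J'$ contains every index and we are in the second case. If $J=\{l\}$, then $D_i<A_i^\tau$ for all $i\ne l$ and we are in the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Let $D<\Aut(F_N)$ be a product with $2N-3$ factors. As in the proof of Theorem~\ref{t:B}, we may conjugate so that $D=D_0\times E<M$, where $D_0$ contains $\ad(U)<I(A)$ and the image of $E$ has a standard thinning. If an element of $E$ has the same outer class as an element of $L_j$ or $R_j$, the two are equal, because both fix $U$ pointwise. So Lemma~\ref{l:fibre} applies to $D<Q_{2N-3}$. It yields the four groups in the theorem, once we permute and invert the $x_j$ to carry any given $L_j$ or $R_j$ to $L_1$.

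For a product with $2N-4$ factors in $\Out(F_N)$, the proof of Theorem~\ref{t:A} shows that Lemma~\ref{l:fibre} applies in $Q_{2N-4}$, and we conclude in the same way.
\end{proof}

\end{document}
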